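\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\av}{Av}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Norm-attaining compact operators and the BPBp]{The Bishop-Phelps-Bollob\'as property does not imply the density of norm-attaining compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
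We construct separable Banach spaces $X$, $Y$ and a compact operator $T:X\longrightarrow Y$ such that $(X,Y)$ has the Bishop-Phelps-Bollob\'as property (BPBp), while every norm-attaining operator close enough to $T$ is an isomorphism on a copy of $c_0$. Hence the BPBp does not imply even the density of norm-attaining operators within the compact operators, nor within the weakly compact, strictly singular or completely continuous ones. We also show that Lindenstrauss' universal properties behave differently. Property A passes to every operator ideal, which answers a question of Mart\'{\i}n. For spaces not containing $\ell_\infty$, property B passes to weakly compact operators, and to compact operators whose domain does not contain $\ell_1$.
\end{abstract}

\maketitle

\section{Introduction}

By the Bishop-Phelps theorem \cite{BP}, every functional on a Banach space is a limit of functionals which attain their norm. J.~Lindenstrauss \cite{L} proved in 1963 that this fails for operators, and he introduced two properties which have guided the subject since then. We need some notation to recall them. Banach spaces may be real or complex, and $B_X$, $S_X$, $X^*$ are the closed unit ball, the unit sphere and the dual of $X$. We write $\LL(X,Y)$ for the bounded linear operators from $X$ into $Y$, $\KK(X,Y)$ for the compact ones, and $\NA(X,Y)$ for those $T$ such that $\|Tx\|=\|T\|$ for some $x\in S_X$. The space $X$ has \emph{property A} if $\NA(X,Y)$ is dense in $\LL(X,Y)$ for all $Y$, and $Y$ has \emph{property B} if this happens for all $X$.

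The corresponding problem for compact operators goes back to the 1970's \cite{JW}. M.~Mart\'{\i}n \cite{M} found in 2014 the first compact operators which are not limits of norm-attaining operators. In \cite{M1} he defined \emph{properties A$^k$ and B$^k$} by requiring $\NA(X,Y)\cap\KK(X,Y)$ to be dense in $\KK(X,Y)$, and he asked whether they follow from properties A and B. He obtained A$^k$ from A when the dual space has the approximation property.

B.~Bollob\'as \cite{Bol} observed that in the Bishop-Phelps theorem one can also control the point at which the norm is attained. The operator version of his result is the following property.

\begin{mydef}[\cite{AAGM}]\label{def:BPBp}
The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (\emph{BPBp}) if for each $\eps>0$ there is $\eta(\eps)>0$ with the following property. If $T\in \LL(X,Y)$, $\|T\|\leq1$, $x_0\in B_X$ and $\|Tx_0\|>1-\eta(\eps)$, then some $S\in\LL(X,Y)$ and $x_1\in S_X$ satisfy
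$$
\|S\|=\|Sx_1\|=1,\qquad \|S-T\|<\eps,\qquad \|x_1-x_0\|<\eps.
$$
If $T$ and $S$ are both taken in $\KK(X,Y)$, we get the \emph{BPBp for compact operators}.
\end{mydef}

We refer to \cite{DGMR} for a survey. The BPBp for compact operators was studied systematically by S.~Dantas, D.~Garc\'{\i}a, M.~Maestre and M.~Mart\'{\i}n \cite{DGMM}. They noted that it does not imply the BPBp, and they asked about the converse. As their list of examples shows, the usual proofs of the BPBp return a compact operator when they are applied to a compact one.

All these questions are instances of a single one: if every operator can be approximated by norm-attaining operators, can a compact operator be approximated by \emph{compact} norm-attaining operators? Our main result is that, for pairs of spaces, the answer is negative under the strong hypothesis of the BPBp, and remains so if compactness of the approximants is greatly relaxed. Say that an operator \emph{fixes $c_0$} if it is an isomorphism on some subspace isomorphic to $c_0$. We prove the following.

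\begin{itemize}
\item There are separable spaces $X$, $Y$ and $T\in\KK(X,Y)$ such that $(X,Y)$ has the BPBp and every norm-attaining operator near $T$ fixes $c_0$ (Theorem~\ref{thm:main}). In particular, the question of \cite{DGMM} has a negative answer, but much more is true: the pair fails the mere \emph{density} of norm-attaining compact operators.
\item No such example exists if $Y$ or $X^*$ has the metric approximation property (Proposition~\ref{prop:MAP}).
\item Property A implies property A$^k$, and likewise for any operator ideal (Theorem~\ref{thm:A}). This answers the first question of \cite{M1}.
\item If $Y$ has property B and does not contain $\ell_\infty$, then norm-attaining compact operators are dense in $\KK(X,Y)$ whenever $X$ does not contain $\ell_1$ (Corollary~\ref{cor:B}). This is only a partial answer to the second question of \cite{M1}; we do not know whether B implies B$^k$ in general.
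\end{itemize}

The closest earlier work is \cite{M}, from which we take the basic obstruction. An operator into a strictly convex space which attains its norm is constant on the face of the unit ball where it does so \cite{L}, and the failure of the approximation property may prevent a small correction from achieving this. In \cite{M}, no correction works. Here \emph{every} operator has to admit a correction, with uniform estimates, and yet all corrections of $T$ must fix $c_0$. Our corrections are obtained by an extension followed by a lifting, and a trace functional in the style of Enflo and Davie \cite{Davie,Enflo} shows that $c_0$ cannot be avoided. The general results needed for this are in section~\ref{sec:tools}. The example and the positive results are in section~\ref{sec:appl}.

\begin{remark}
Definition~\ref{def:BPBp} is equivalent to the usual one, in which $\|T\|=\|x_0\|=1$ \cite[Remark~1.6]{DGMM}. To check it, it suffices to consider small $\eps$ and to obtain errors bounded by a fixed multiple of $\eps$. Standard facts on Banach spaces which we use without reference can be found in \cite{DU,LT}.
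\end{remark}

\section{The tools}\label{sec:tools}

We begin with range spaces. The first lemma pulls the BPBp back along a map through which all operators lift. The coordinates in $c_0$ play the role of Lindenstrauss' property $\beta$, as in \cite[Theorem~2.2]{AAGM} and \cite{Partington}.

\begin{lemma}[Transfer lemma]\label{lem:transfer}
Suppose that $(X,G)$ has the BPBp. Let $Z$ be separable and let $Q\in\LL(Z,G)$ be such that every element of $\LL(X,G)$ equals $QL$ for some $L\in\LL(X,Z)$. Fix a norming sequence $(z_i^*)$ in $B_{Z^*}$ in which each term occurs infinitely often. For $\kappa>0$, let $Y_\kappa$ be $Z\times c_0$ with the norm
$$
\|(z,c)\|=\max\{\|Qz\|,\,p(z,c)\},\qquad p(z,c)=\sup_i|\kappa z_i^*(z)+c_i|.
$$
This norm is equivalent to the product norm, and $(X,Y_\kappa)$ has the BPBp for all sufficiently small $\kappa$.
\end{lemma}

\begin{proof}
We have $p(z,c)\geq\limsup_i|\kappa z_i^*(z)+c_i|=\kappa\|z\|$, and hence also $\|c\|\leq 2p(z,c)$. This gives the equivalence. By the open mapping theorem, if $\kappa$ is small then every $A\in\LL(X,G)$ has a lifting $L$ with $\kappa\|L\|\leq\|A\|/2$.

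Given $0<\eps<1$, let $\eta$ be valid for $\eps$ both for $(X,G)$ and for functionals on $X$ \cite{Bol}. Let $T=(T_Z,T_c):X\longrightarrow Y_\kappa$ and $x_0\in B_X$ satisfy $\|T\|\leq1$ and $\|Tx_0\|>1-\eta$.

Suppose first that $p(Tx_0)>1-\eta$. For some $i$, the functional $f(x)=\kappa z_i^*(T_Zx)+(T_cx)_i$, which is in $B_{X^*}$, satisfies $|f(x_0)|>1-\eta$. Take $g\in S_{X^*}$ and $x_1\in S_X$ with $|g(x_1)|=1$, $\|g-f\|<\eps$ and $\|x_1-x_0\|<\eps$. Then $S=T+(g-f)\otimes(0,e_i)$ satisfies $\|S\|=\|Sx_1\|=1$ and $\|S-T\|<\eps$.

Otherwise, $\|QT_Zx_0\|>1-\eta$. Take $B\in\LL(X,G)$ and $x_1\in S_X$ with $\|B\|=\|Bx_1\|=1$, $\|B-QT_Z\|<\eps$ and $\|x_1-x_0\|<\eps$. The operator $B-(1-\eps)QT_Z$ has norm at most $2\eps$, so it has a lifting $L$ with $\kappa\|L\|\leq\eps$. Put $S=(1-\eps)T+(L,0)$. Then $QS_Z=B$ and $p(Sx)\leq1$ for $x\in B_X$. Thus $\|S\|=\|Sx_1\|=1$, and $\|S-T\|\leq3\eps$.
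\end{proof}

Liftings will be provided by a well-known construction (see \cite{JO,Lusky}). Given a separable space $N$, fix an increasing sequence $(N_n)$ of finite-dimensional subspaces with dense union. Let $\widetilde N$ be the space of convergent sequences $x=(x_n)$ with $x_n\in N_n$, under the supremum norm. The map
$$
\lambda:\widetilde N\longrightarrow N,\qquad \lambda x=\lim_n x_n,
$$
is a quotient map whose kernel is the $c_0$-sum of the $N_n$'s. We use the same letter $\lambda$ for every $N$. If $e\in N_k$, we write $e^{[k]}=(0,\ldots,0,e,e,\ldots)$, the first $e$ being in the $k$th place.

We also need the following fact.
\begin{itemize}
\item[$(*)$] If an operator defined on a $c_0$-sum of Banach spaces does not fix $c_0$, then the norms of its restrictions to the tails of the sum tend to zero.
\end{itemize}
Indeed, otherwise it is bounded below on the terms of a normalized block sequence. Such a sequence is equivalent to the basis of $c_0$, and the Bessaga-Pe\l czy\'nski selection principle gives a subsequence whose image is equivalent to that basis too.

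\begin{lemma}\label{lem:cover}
Let $N$ be a separable Banach space.
\begin{enumerate}
\item[(a)] The identity of $\widetilde N$ is the pointwise limit of a sequence of finite-rank contractions.
\item[(b)] If $X$ is separable and has the bounded approximation property, every $A\in\LL(X,N)$ equals $\lambda L$ for some $L\in\LL(X,\widetilde N)$.
\item[(c)] If $A\in\LL(\widetilde N,Z)$ does not fix $c_0$, there are $A_n\in\LL(N_n,Z)$ and $A_\infty\in\LL(N,Z)$ such that
$$
Ax=\sum_{n=1}^\infty A_nx_n+A_\infty\lambda x,
$$
where the series converges uniformly on $B_{\widetilde N}$. Moreover, $A_\infty e=\lim_k Ae^{[k]}$ for $e\in\bigcup_n N_n$. In particular, $\|A_\infty\|\leq\|A\|$, and $A-A_\infty\lambda$ is a norm limit of finite-rank operators.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Use $x\longmapsto(x_1,\ldots,x_n,x_n,x_n,\ldots)$.

(b). There is a bounded sequence of finite-rank operators $F_k$ converging pointwise to $A$. After a small perturbation, $F_k(X)\subset N_{n_k}$ with $n_1<n_2<\cdots$. Put $(Lx)_n=F_kx$ for $n_k\leq n<n_{k+1}$, and $(Lx)_n=0$ for $n<n_1$.

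(c). Let $A_n$ be the restriction of $A$ to the $n$th coordinate. By $(*)$, the series converges uniformly on the unit ball to an operator $A'$. As $A-A'$ vanishes on $\ker\lambda$, it has the form $A_\infty\lambda$. Finally, $A'e^{[k]}\longrightarrow0$ for every $e\in\bigcup_nN_n$.
\end{proof}

We now turn to domain spaces. The next lemma is a variant of results of S.~K.~Kim \cite{Kim} and of G.~Choi and S.~K.~Kim \cite{CK}. We include a proof because our summands vary.

\begin{lemma}\label{lem:sums}
Let $E$ and $G$ be uniformly convex. The pairs $(U,G)$, where $U$ is a finite $\ell_\infty$-sum of closed subspaces of $E$, have the BPBp with a common function $\eta$.
\end{lemma}

\begin{proof}
Let $0<\eps<1/20$. Choose $0<\gamma<1$ such that, in the unit balls of both $E$ and $G$, $\|a+b\|>2-2\gamma$ implies $\|a-b\|<\eps$. Put $\eta=\eps\gamma^2/8$. Let $A\in\LL(U,G)$ and $u\in B_U$ satisfy $\|A\|\leq1$ and $\|Au\|>1-\eta$. Write $y=Au/\|Au\|$, take $y^*\in S_{G^*}$ with $y^*(y)=1$, and let $f=(f_s)=A^*y^*$. Then $\sum_s\|f_s\|\leq1$ and $f(u)>1-\eta$.

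The contraction $A_1=(1-\eps)A+\eps f\otimes y$ satisfies $y^*(A_1u)>1-\eta$. Since $U$ is reflexive, there is a norm-attaining $A_2$ with $\|A_2-A_1\|<\eta$ \cite{L}. Choose $z\in S_U$ with $\|A_2z\|=\|A_2\|$ and $f(z)\geq0$. Then
$$
1-2\eta<\|A_2z\|\leq1-\eps+\eps f(z)+\eta,
$$
so $f(z)>1-3\eta/\eps$. Let $I_0$ be the set of indices $s$ such that
$$
\min\{\re f_s(u_s),\re f_s(z_s)\}\leq(1-\gamma)\|f_s\|,
$$
and let $P$ be the projection onto these coordinates. The estimates for $f(u)$ and $f(z)$ give $\gamma\sum_{s\in I_0}\|f_s\|\leq4\eta/\eps$, that is, $\sum_{s\in I_0}\|f_s\|\leq\gamma/2$. Hence $\|A(u-Pu)\|>1-\gamma$. As $A(u-Pu)\pm APv\in B_G$ for every $v\in B_U$, we get $\|AP\|\leq\eps$. Since $\|A_2-A\|\leq3\eps$, also $\|A_2P\|\leq4\eps<\|A_2\|$.

It follows that $\|z-Pz\|=1$. Indeed, otherwise $z$ would be a convex combination of $Pz$, with positive weight, and an element of $B_U$, and then $\|A_2z\|<\|A_2\|$. Thus $u_1=Pu+z-Pz$ is in $S_U$, and $\|u_1-u\|<\eps$ by the definition of $I_0$. Take $\varphi\in S_{U^*}$ with $\varphi(u_1)=1$. The operator $Cv=v-Pv+\varphi(v)Pz$ is a contraction on $U$ with $Cu_1=z$. Therefore $B=A_2C/\|A_2\|$ satisfies $\|B\|=\|Bu_1\|=1$, and
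$$
\|B-A\|\leq2\eta+2\|A_2P\|+3\eps\leq12\eps.\qedhere
$$
\end{proof}

\begin{prop}\label{prop:X0}
Let $E$ and $G$ be separable uniformly convex spaces and let $X_0=c_0(\widetilde E)$. Then $(X_0,G)$ has the BPBp. If $\LL(E,G)$ is separable, then so is $\LL(X_0,G)$.
\end{prop}

\begin{proof}
For $u=(u_m)\in X_0$, let $u(m,n)\in E_n$ be the $n$th term of $u_m$, and let $u(m,\infty)=\lambda u_m\in E_\infty:=E$. For a finite set $I\subset\N\times(\N\cup\{\infty\})$, let $U_I$ be the $\ell_\infty$-sum of the spaces $E_n$, $(m,n)\in I$. Let $\pi_I:X_0\longrightarrow U_I$ be the evaluation map. By $(*)$ and Lemma~\ref{lem:cover}.(c), the operators $B\pi_I$ with $B\in\LL(U_I,G)$ are dense in $\LL(X_0,G)$. This gives the last assertion.

Suppose that $u\in B_{X_0}$, $z\in B_{U_I}$ and $\|z-\pi_Iu\|<\eps$. We claim that some $u'\in B_{X_0}$ satisfies $\pi_Iu'=z$ and $\|u'-u\|<\eps$. For $(m,n)\in I$ with $n$ finite, replace $u(m,n)$ by $z_{(m,n)}$. For $(m,\infty)\in I$, choose $z^{n}\in B_{E_n}$ converging to $z_{(m,\infty)}$, and replace $u(m,n)$ by $z^n$ for all $n\geq n_0$. If $n_0$ is large enough, the resulting $u'$ works.

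In particular, $\pi_I(B_{X_0})=B_{U_I}$, so $\|B\pi_I\|=\|B\|$. Now, given a contraction which almost attains its norm at $u$, approximate it by a contraction $B\pi_I$, apply Lemma~\ref{lem:sums} to $B$ and $\pi_Iu$, and lift the resulting point by the claim.
\end{proof}

To restrict the available perturbations, we will place $X_0$ inside a larger space, in such a way that the relevant operators still attain their norms on $B_{X_0}$.

\begin{lemma}\label{lem:pieces}
Let $J\in\LL(X_0,X)$ be an isomorphic embedding, let $q\in\LL(L,X)$, and suppose that
\begin{equation}\label{eq:norm}
\|x\|=\inf\{\|u\|+\|f\|\,:\,x=Ju+qf\}\qquad(x\in X).
\end{equation}
Then $\|A\|=\max\{\|AJ\|,\|Aq\|\}$ for every operator $A$ defined on $X$. If $\|Aq\|<\|AJ\|$ and $A$ attains its norm at $x\in S_X$, then $x\in J(B_{X_0})$.
\end{lemma}

\begin{proof}
The formula is clear. Write $x=Ju_n+qf_n$ with $\|u_n\|+\|f_n\|\longrightarrow1$. From $\|A\|\leq\|A\|\|u_n\|+\|Aq\|\|f_n\|$ we get $f_n\longrightarrow0$. So $Ju_n\longrightarrow x$, and $(u_n)$ converges to an element of $B_{X_0}$.
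\end{proof}

The larger space must keep the BPBp, although we know nothing about its geometry. This is achieved by adding an $L_1$-component. Let $\Omega=\N\times[0,1]$, $\Omega_i=\{i\}\times[0,1]$ and $L=L_1(\Omega)$. For $f\in L$ put
$$
f_i=\int_{\Omega_i}f,\qquad f^0=f-\sum_if_i\mathbf 1_{\Omega_i}.
$$
The map $f\longmapsto f^0$ is a bounded projection, whose range we call $L_0$.

\begin{prop}\label{prop:enlarge}
Let $W$ be separable, let $J:X_0\longrightarrow W$ be an isomorphic embedding, and let $G$ be uniformly convex. Suppose that $(X_0,G)$ has the BPBp, and that every $B\in\LL(X_0,G)$ equals $\widehat BJ$ for some $\widehat B\in\LL(W,G)$ with $\|\widehat B\|\leq2\|B\|$. Let $(w_i)$ be dense in $B_W$. Put $X=W\times L_0$, identify $W$ with $W\times\{0\}$, and define
$$
qf=\Bigl(\frac1{16}\sum_if_iw_i,\ f^0\Bigr)\qquad(f\in L).
$$
Then \eqref{eq:norm} defines an equivalent norm on $X$, for which $(X,G)$ has the BPBp.
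\end{prop}

\begin{proof}
The operator $q$ is onto, so the norm is equivalent to the product norm.

Let $0<\eps<1/4$ and $\theta=\eps^2$. Choose $\beta>0$ such that $\|h-y\|\leq\theta/8$ whenever $h\in B_G$, $y\in S_G$, $y^*\in S_{G^*}$, $y^*(y)=1$ and $\re y^*(h)>1-\beta$. Let $\eta_0$ be valid for $\theta/16$ in the BPBp of $(X_0,G)$, and put $\eta=\frac\eps4\min\{1,\beta,\eta_0\}$.

Let $A\in\LL(X,G)$ and $x_0\in B_X$ satisfy $\|A\|\leq1$ and $\|Ax_0\|>1-\eta$. Write $y=Ax_0/\|Ax_0\|$ and take $y^*\in S_{G^*}$ with $y^*(y)=1$. As $G$ has the Radon-Nikod\'ym property, $Aq$ is given by integration against a strongly measurable kernel $\varphi:\Omega\longrightarrow B_G$. Choose $u\in X_0$ and a simple function $f$, supported in finitely many $\Omega_i$'s, such that $\|u\|+\|f\|\leq1$ and $\|Ju+qf-x_0\|<\eta$. Then
\begin{equation}\label{eq:defect}
\bigl(\|u\|-\re y^*(AJu)\bigr)+\int_\Omega\bigl(|f|-\re y^*(f\varphi)\bigr)<2\eta,
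\end{equation}
and both summands are non-negative.

\emph{Step 1: correction on $X_0$.} We claim that there are a contraction $B_0\in\LL(X_0,G)$, $y_1\in S_G$ and $u'\in X_0$ with
$$
\|B_0-AJ\|\leq\theta,\quad\|y_1-y\|\leq\theta/4,\quad\|u'-u\|\leq\eps,\quad B_0u'=\|u'\|y_1.
$$
If $\|u\|<\eps$, take $B_0=AJ$, $y_1=y$ and $u'=0$. Otherwise, \eqref{eq:defect} shows that $v=u/\|u\|$ satisfies $\re y^*(AJv)>1-2\eta/\eps$, so $\|AJv-y\|\leq\theta/8$. The BPBp of $(X_0,G)$ gives $B_0$ and $v_1\in S_{X_0}$, within $\theta/16$ of $AJ$ and $v$, with $\|B_0\|=\|B_0v_1\|=1$. Take $y_1=B_0v_1$ and $u'=\|u\|v_1$.

The operator $C=B_0-(1-\theta)AJ$ has norm at most $2\theta$. Define
$$
A_1(w,g)=(1-\theta)A(w,g)+\widehat Cw\qquad\bigl((w,g)\in X\bigr).
$$
Then $A_1J=B_0$. The kernel of $A_1q$ is $\varphi_1=(1-\theta)\varphi+\chi$, where $\chi=\widehat Cw_i/16$ on $\Omega_i$. So $\|\chi\|_\infty\leq\theta/4$ and $\|\varphi_1\|_\infty\leq1$.

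\emph{Step 2: correction on $L$.} Write $s=f/|f|$ where $f\neq0$, and let $\Omega'$ be the set where $f\neq0$ and $\re y^*(s\varphi)>1-\beta$. By \eqref{eq:defect}, $\int_{\Omega\setminus\Omega'}|f|\leq2\eta/\beta\leq\eps/2$. On $\Omega'$ we have $\|s\varphi-y\|\leq\theta/8$, and hence
\begin{equation}\label{eq:near}
\|s\varphi_1-(1-\theta)y_1\|\leq\theta.
\end{equation}
Up to a null set, split $\Omega'$ into finitely many sets $P$ of positive measure, each contained in a single $\Omega_i$, on which $f$ is constant. Let $a_P$ be the mean of $s\varphi_1$ on $P$, and put
$$
b_P=y_1+\frac{a_P-y_1}{\eps}=(1-\eps)y_1+\frac{a_P-(1-\theta)y_1}{\eps}.
$$
By \eqref{eq:near}, $\|b_P\|\leq1$ and $\|b_P-y_1\|\leq2\eps$. Choose $P'\subset P$ of relative measure $\eps$. Define $\psi$ by
$$
s\psi=y_1\ \text{ on }P\setminus P',\qquad s\psi=b_P\ \text{ on }P',\qquad\psi=\varphi_1\ \text{ off these sets}.
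$$
Then $\|\psi\|_\infty\leq1$, $\|\psi-\varphi_1\|_\infty\leq3\eps$, and $\int_P\psi=\int_P\varphi_1$ for every $P$. In particular, $\int_{\Omega_i}(\psi-\varphi_1)=0$ for every $i$. Therefore the operator
$$
B(w,g)=A_1(w,g)+\int_\Omega(\psi-\varphi_1)g
$$
satisfies $BJ=B_0$, and $Bq$ has kernel $\psi$. By Lemma~\ref{lem:pieces}, $\|B\|\leq1$ and $\|B-A\|\leq4\eps$.

Finally, let $f'$ be equal to $f$ on $\bigcup_P(P\setminus P')$ and to zero elsewhere, and let $x'=Ju'+qf'$. Then $\|x'-x_0\|\leq3\eps$, so $x'\neq0$, and $Bx'=(\|u'\|+\|f'\|)y_1$. Thus $x_1=x'/\|x'\|$ satisfies $\|B\|=\|Bx_1\|=1$ and $\|x_1-x_0\|\leq7\eps$.
\end{proof}

\section{Applications}\label{sec:appl}

The following is our main result.

\begin{theorem}\label{thm:main}
Over both the real and the complex field, there are separable Banach spaces $X$ and $Y$, an operator $T\in\KK(X,Y)$ and $c>0$ such that:
\begin{enumerate}
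\item[(a)] the pair $(X,Y)$ has the BPBp;
\item[(b)] every $S\in\NA(X,Y)$ with $\|S-T\|<c$ fixes $c_0$.
\end{enumerate}
Moreover, $X$ has the bounded approximation property.
\end{theorem}

For the proof we need a functional which detects (b). For $t>0$ and $y\in\ell_\infty(G)$, define the truncation $s_ty\in\ell_\infty(G)$ by
$$
(s_ty)(i)=\begin{cases}\bigl(1-t/\|y(i)\|\bigr)y(i)&\text{if }\|y(i)\|>t,\\0&\text{otherwise}.\end{cases}
$$
Note that $\|y-s_ty\|\leq t$. Call a closed subspace of $\ell_\infty(G)$ \emph{stable} if it is invariant under every $s_t$. The map $(t,y)\longmapsto s_ty$ is continuous. Hence, by adjoining truncations and taking closed spans countably many times, every separable subspace of $\ell_\infty(G)$ is contained in a separable stable one.

\begin{lemma}\label{lem:trace}
There are separable uniformly convex spaces $E$, $H$, $G$ with $\LL(E,G)$ separable, operators $R\in\KK(E,H)$ and $D\in\LL(H,G)$, and a bounded linear functional $\tau$ on $\LL(\widetilde E,G)$ such that:
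\begin{enumerate}
\item[(1)] $\tau(DR\lambda)=1$, and $\tau$ vanishes on finite-rank operators;
\item[(2)] $\tau(\lambda A)=0$ for every $A\in\LL(\widetilde E,\widetilde G)$ which does not fix $c_0$;
\item[(3)] $\tau(D\Theta)=0$ for every $\Theta\in\LL(\widetilde E,H)$ which factors through a stable subspace of $\ell_\infty(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $C$ denotes absolute constants and $\av$ denotes an average.

\emph{Step 1: Davie's vectors.} We follow \cite{Davie} (see also \cite[\S2.d]{LT}), using real characters. For $k\geq0$, let $\Gamma_k$ be disjoint copies of the groups $(\mathbb Z/2\mathbb Z)^{k+2}$. There are distinct characters $a^k_j$ ($1\leq j\leq2^k$) and $b^k_j$ ($1\leq j\leq2^{k+1}$) of $\Gamma_k$, and signs $\sigma^k_j$, such that for all $k\geq1$, $g\in\Gamma_k$ and $h\in\Gamma_{k-1}$,
\begin{equation}\label{eq:random}
\begin{aligned}
\Bigl|\sum_jb^k_j(g)-2\sum_ja^k_j(g)\Bigr|&\leq C\sqrt{k2^k},\\
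\Bigl|\sum_j\sigma^k_ja^k_j(g)b^{k-1}_j(h)\Bigr|&\leq C\sqrt{k2^k}.
\end{aligned}
\end{equation}
To see this, divide the characters of $\Gamma_k$ into $2^k$ sets of four. In each set, choose at random one to be an $a^k_j$ and two others to be $b^k_j$'s. The first expression is then a sum of $2^k$ independent bounded variables with mean zero. Once the characters are fixed, the same holds for the second one if the signs are random. Hoeffding's inequality and a union bound over at most $2^{2k+3}$ points give \eqref{eq:random}.

For $k\geq1$ and $j\leq2^k$, let $e^k_j$ be the function on $\bigcup_l\Gamma_l$ which equals $b^{k-1}_j$ on $\Gamma_{k-1}$, $\sigma^k_ja^k_j$ on $\Gamma_k$, and zero elsewhere. Let $F$ be the linear span of these functions. By orthogonality of characters, the coefficient of $e^k_j$ in $f\in F$ is
\begin{equation}\label{eq:coef}
\alpha^k_j(f)=\av_{g\in\Gamma_k}\sigma^k_ja^k_j(g)f(g)=\av_{h\in\Gamma_{k-1}}b^{k-1}_j(h)f(h).
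\end{equation}
The two averages also agree on pointwise limits of elements of $F$.

Let $E$, $H$ and $G$ be the closures of $F$ in the weighted sequence spaces given by
\begin{gather*}
\|f\|_E^8=\sum_{k}\sum_{g\in\Gamma_k}|f(g)|^8,\qquad
\|f\|_H^8=\sum_{k}(k+1)^{-8}\sum_{g\in\Gamma_k}|f(g)|^8,\\
\|f\|_G^4=\sum_{k}2^{-k}\sum_{g\in\Gamma_k}|f(g)|^4.
\end{gather*}
Thus $E$ and $H$ are isometric to subspaces of $\ell_8$, and $G$ to a subspace of $\ell_4$. The inclusion $R:E\longrightarrow H$ is compact, and the inclusion $D:H\longrightarrow G$ is bounded by H\"older's inequality on each $\Gamma_k$. Every operator from $E$ into $G$ is compact, since otherwise it would map a sequence equivalent to the basis of $\ell_8$ onto one equivalent to the basis of $\ell_4$. As $E^*$ and $G$ are separable, so is $\LL(E,G)$. To define $\widetilde E$, we take $E_n=\operatorname{span}\{e^k_j:k\leq n\}$.

\emph{Step 2: the functional.} For $g\in\Gamma_k$, $k\geq1$, put
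$$
d_g=2^{-k}\sum_j\sigma^k_ja^k_j(g)e^k_j,\qquad d'_g=2^{-k-1}\sum_jb^k_j(g)e^{k+1}_j.
$$
For $A\in\LL(E,G)$, let $\beta_k(A)=2^{-k}\sum_j\alpha^k_j(Ae^k_j)$. By \eqref{eq:coef},
\begin{equation}\label{eq:beta}
\beta_k(A)=\av_{g\in\Gamma_k}(Ad_g)(g),\qquad\beta_{k+1}(A)=\av_{g\in\Gamma_k}(Ad'_g)(g).
\end{equation}
The function $d'_g-d_g$ is supported in $\Gamma_{k-1}\cup\Gamma_k\cup\Gamma_{k+1}$. It is bounded by $C\sqrt k\,2^{-k/2}$: use the first inequality of \eqref{eq:random} on $\Gamma_k$, and the second one on $\Gamma_{k\pm1}$. Hence $\|d'_g-d_g\|_E\leq C\sqrt k\,2^{-3k/8}$. Evaluation at $g$ has norm at most $2^{k/4}$ on $G$, so
$$
|\beta_{k+1}(A)-\beta_k(A)|\leq C\sqrt k\,2^{-k/8}\|A\|.
$$
Therefore $\tau_0(A)=\lim_k\beta_k(A)$ defines a bounded functional on $\LL(E,G)$, and the limit is uniform on bounded sets. Each $\beta_k$ involves only finitely many values of $A$. Consequently, $\tau_0$ is continuous on bounded sets for pointwise convergence.

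Clearly $\tau_0(DR)=1$. If $A$ has rank one and its range lies in $F$, then $\beta_k(A)=0$ for large $k$ by \eqref{eq:beta}. By density, $\tau_0$ vanishes on all finite-rank operators. By Lemma~\ref{lem:cover}.(a) and the continuity just mentioned, it also vanishes on every operator which factors through $\widetilde G$.

With the notation of Lemma~\ref{lem:cover}.(c), define
$$
\tau(A)=\tau_0(A_\infty)\qquad\bigl(A\in\LL(\widetilde E,G)\bigr).
$$
We have $(DR\lambda)_\infty=DR$, and $A_\infty$ has finite rank when $A$ does. This gives (1). If $A\in\LL(\widetilde E,\widetilde G)$ does not fix $c_0$, then $A_\infty$ exists and $(\lambda A)_\infty=\lambda A_\infty$ factors through $\widetilde G$. This gives (2).

\emph{Step 3: proof of (3).} Let $(r_g)$ be independent random signs. By orthogonality of characters,
$$
\sum_{g\in\Gamma_k}|d_g(h)|^2\leq4\quad\text{for every }h,\qquad\sum_h|d_g(h)|^2=6\quad\text{for every }g.
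$$
Khintchine's inequality then gives, for every $\Delta\subset\Gamma_k$,
\begin{equation}\label{eq:upper}
\mathbb E\Bigl\|\sum_{g\in\Delta}r_gd_g\Bigr\|_E^8\leq C\sum_h\Bigl(\sum_{g\in\Delta}|d_g(h)|^2\Bigr)^4\leq C|\Delta|.
\end{equation}
In particular, $\|d_g\|_E\leq C$. We will also use the cotype inequality $\sum\|x_g\|^p\leq\mathbb E\|\sum r_gx_g\|^p$, valid in $\ell_p$ for $p\geq2$.

Let $\Theta=\Psi\Lambda$, where $N$ is a stable subspace and, as we may assume, $\Lambda:\widetilde E\longrightarrow N$ and $\Psi:N\longrightarrow H$ are contractions. Fix $k$, $n\geq k$ and $t>0$, and put $y_g=\Lambda d_g^{[n]}$ for $g\in\Gamma_k$. For a coordinate $i$, let $\Delta_i=\{g\in\Gamma_k:\|y_g(i)\|>t\}$. The map $e\longmapsto(\Lambda e^{[n]})(i)$ is a contraction from $E_n$ into $G$. So the cotype inequality in $G$ and \eqref{eq:upper} give
$$
t^4|\Delta_i|\leq\mathbb E\Bigl\|\sum_{g\in\Delta_i}r_gy_g(i)\Bigr\|_G^4\leq C|\Delta_i|^{1/2},
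$$
that is, $|\Delta_i|\leq Ct^{-8}$. The vectors $s_ty_g$ belong to $N$, have norm at most $C$, and vanish at $i$ unless $g\in\Delta_i$. Hence $\|\sum_g\pm s_ty_g\|\leq Ct^{-8}$ for every choice of signs. The cotype inequality in $H$ yields $\sum_g\|\Psi s_ty_g\|^8\leq Ct^{-64}$, and therefore
$$
\av_{g\in\Gamma_k}\bigl\|\Theta d_g^{[n]}\bigr\|_H\leq t+\av_{g\in\Gamma_k}\|\Psi s_ty_g\|_H\leq t+C2^{-k/8}t^{-8}.
$$
Take $t=2^{-k/72}$ and let $n\to\infty$. Evaluation at $g\in\Gamma_k$ has norm at most $k+1$ on $H$, so \eqref{eq:beta} gives
$$
|\beta_k(D\Theta_\infty)|\leq(k+1)\av_{g\in\Gamma_k}\|\Theta_\infty d_g\|_H\leq C(k+1)2^{-k/72}\longrightarrow0.
$$
Thus $\tau(D\Theta)=\tau_0(D\Theta_\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $E$, $H$, $G$, $R$, $D$ and $\tau$ from Lemma~\ref{lem:trace}. Write $V=\widetilde E$ and $X_0=c_0(V)$. By Proposition~\ref{prop:X0}, $(X_0,G)$ has the BPBp and $\LL(X_0,G)$ is separable.

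\emph{The domain.} Let $(A_i)$ be dense in the unit ball of $\LL(X_0,G)$. The map $j_0u=(A_iu)_i$ is an isometric embedding of $X_0$ into $\ell_\infty(G)$. Let $N$ be a separable stable subspace containing its range, and let $M=\widetilde N$. By Lemma~\ref{lem:cover}.(a), $X_0$ has the bounded approximation property. So, by Lemma~\ref{lem:cover}.(b), there is $j\in\LL(X_0,M)$ with $\lambda j=j_0$. Put $W=V\oplus_\infty M$ and define
$$
Ju=\Bigl(\sum_{m=1}^\infty2^{-m}u_m,\ ju\Bigr)\qquad\bigl(u=(u_m)\in X_0\bigr).
$$
This is an isomorphic embedding of $X_0$ into $W$, because $\|ju\|\geq\|u\|$.

Every $B\in\LL(X_0,G)$ can be written as $\sum_it_iA_i$ with $\sum_i|t_i|\leq2\|B\|$. Then $\widehat B(v,y)=\sum_it_i\,(\lambda y)(i)$ satisfies $\widehat BJ=B$ and $\|\widehat B\|\leq2\|B\|$. Let $X=V\times M\times L_0$ have the norm of Proposition~\ref{prop:enlarge}, so that $(X,G)$ has the BPBp. The space $X$ is separable, and it has the bounded approximation property because its three factors do.

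\emph{The range and the operator.} Let $Z=\widetilde G\oplus_\infty H$ and $Q(z,h)=\lambda z+Dh$. By Lemma~\ref{lem:cover}.(b), every operator from $X$ into $G$ lifts through $Q$. Define a compact operator $T_Z:X\longrightarrow Z$ by
$$
T_Z(v,y,g)=(0,R\lambda v),
$$
and write $a=\|DR\|>0$. Then $\|QT_ZJ\|=a$ and $\|QT_Zq\|\leq a/16$. Choose $\kappa$ so small that Lemma~\ref{lem:transfer} applies and $\kappa\|T_Z\|\leq a/2$. Put $Y=Y_\kappa$ and $T=(T_Z,0)$. Then (a) holds.

\emph{Proof of (b).} Denote the components of $S\in\LL(X,Y)$ in $\widetilde G$ and in $H$ by $S_1$ and $S_2$. The formula
$$
\Phi(S)=\tau\bigl(DS_2|_V\bigr)
$$
defines a bounded functional on $\LL(X,Y)$, and $\Phi(T)=\tau(DR\lambda)=1$. We will show that $\Phi(S)=0$ whenever $S$ attains its norm, does not fix $c_0$, and satisfies $\|S-T\|<a/4$. Then (b) holds with $c=\min\{a/4,1/\|\Phi\|\}$.

Let $S$ be such an operator, attaining its norm at $x\in S_X$, and let $A=\lambda S_1+DS_2$. We have
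$$
p(Sx)<3a/4<\|AJ\|\leq\|A\|\leq\|S\|\qquad\text{and}\qquad\|Aq\|<5a/16.
$$
So $\|Ax\|=\|S\|=\|A\|$, and Lemma~\ref{lem:pieces} gives $x=Ju$ with $u\in B_{X_0}$. Choose $m$ with $\|u_m\|\leq1/2$, and let $I_m:V\longrightarrow X_0$ be the inclusion of the $m$th coordinate. If $\|v\|\leq1/2$, then $\|Ax\pm AJI_mv\|\leq\|A\|=\|Ax\|$. As $G$ is strictly convex, $AJI_m=0$. By the definition of $J$, this means that
\begin{equation}\label{eq:zero}
\lambda S_1JI_m+2^{-m}DS_2|_V+D\,(S_2|_M)\,jI_m=0.
\end{equation}
The operator $S_1JI_m$ does not fix $c_0$, so $\tau$ vanishes on the first term by Lemma~\ref{lem:trace}.(2). Since $H$ is reflexive, Lemma~\ref{lem:cover}.(c) shows that $S_2|_M=K+\Psi\lambda$, where $K$ is a norm limit of finite-rank operators and $\Psi\in\LL(N,H)$. The third term of \eqref{eq:zero} is therefore
$$
DKjI_m+D\Psi j_0I_m,
$$
and $\tau$ vanishes on it by Lemma~\ref{lem:trace}.(1) and (3). Applying $\tau$ to \eqref{eq:zero}, we get $\Phi(S)=0$.
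\end{proof}

A compact operator is weakly compact, strictly singular and completely continuous, and an operator which fixes $c_0$ has none of these properties. So the same pair works for all these classes.

\begin{cor}
There is a pair $(X,Y)$ of separable Banach spaces with the BPBp for which the norm-attaining operators in $\mathcal I$ are not dense in $\mathcal I$, where $\mathcal I\subset\LL(X,Y)$ is any of the spaces of compact, weakly compact, strictly singular or completely continuous operators. In particular, $(X,Y)$ fails the BPBp for compact operators.
\end{cor}

We pass to positive results. The first one explains why spaces with bad approximation properties had to appear.

\begin{prop}\label{prop:MAP}
If $(X,Y)$ has the BPBp and either $Y$ or $X^*$ has the metric approximation property, then $(X,Y)$ has the BPBp for compact operators.
\end{prop}

\begin{proof}
Let $\eta$ be a function for the BPBp. Suppose that $T$ is a compact contraction, $x\in B_X$ and $\|Tx\|>1-\eta(\eps)$, and let $S$ and $x'\in S_X$ be given by the BPBp. We claim that for every $\delta>0$ there is a compact contraction $T'$ with $\|T'-T\|<\eps$ and $\|T'x'\|>1-\delta$.

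In the first case, take finite-rank contractions $K_\alpha$ on $Y$ converging pointwise to the identity. Then $\|K_\alpha T-T\|\longrightarrow0$, and $T'=K_\alpha S$ works for large $\alpha$. In the second case, there are finite-rank contractions $K_\alpha$ on $X$ whose adjoints converge pointwise to the identity (see \cite[\S3]{Casazza}). Then $\|TK_\alpha-T\|\longrightarrow0$ and $K_\alpha x'\longrightarrow x'$ weakly, so $T'=SK_\alpha$ works for large $\alpha$.

Now let $\eps_n=2^{-n}\eps$, and let $T_0$ be a compact contraction with $\|T_0x_0\|>1-\eta(\eps_1)$, $x_0\in B_X$. The claim gives inductively compact contractions $T_n$ and points $x_n\in S_X$ such that $\|T_n-T_{n-1}\|<\eps_n$, $\|x_n-x_{n-1}\|<\eps_n$ and $\|T_nx_n\|>1-\min\{\eta(\eps_{n+1}),1/n\}$. Their limits are the required operator and point.
\end{proof}

The last results deal with properties A and B, and need no approximation property. For property A, it is enough to approximate the identity into a suitable renorming.

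\begin{theorem}\label{thm:A}
Let $X$ have property A. For every Banach space $Y$, $T\in\LL(X,Y)$ and $\eps>0$, there is $U\in\LL(X,X)$ such that $\|U-\Id\|<\eps$ and $TU$ attains its norm. Consequently, $\NA(X,Y)\cap\mathcal I(X,Y)$ is dense in $\mathcal I(X,Y)$ in the operator norm, for every operator ideal $\mathcal I$. In particular, $X$ has property A$^k$.
\end{theorem}

\begin{proof}
We may assume that $\|T\|=1$ and $\eps<1/2$. Let $X_T$ be $X$ with the equivalent norm $|x|=\max\{\|Tx\|,\|x\|/2\}$, and denote the norm of $\LL(X,X_T)$ by $|\cdot|$ as well. Then $|\Id|=1$. By property A, there are $U$ and $x\in S_X$ with $|U-\Id|<\eps/2$ and $|Ux|=|U|$. Thus $\|U-\Id\|<\eps$, and $\|Ux\|/2<3/4<|U|$. It follows that $\|TUx\|=|U|\geq\|TU\|$.
\end{proof}

The dual argument leaves a remainder.

\begin{theorem}\label{thm:B}
Let $Y$ have property B. For every Banach space $X$, $T\in\LL(X,Y)$ and $\eps>0$, there is a norm-attaining operator of the form $UT+K$, where $U\in\LL(Y,Y)$, $\|U-\Id\|<\eps$, $\|K\|<\eps$, and $K$ factors through a space $\ell_\infty(I)$.
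\end{theorem}

\begin{proof}
Assume again that $\|T\|=1$ and $\eps<1/2$. Let $j:X\longrightarrow\ell_\infty(I)$ be an isometric embedding. Put $Z=\ell_\infty(I)\oplus_\infty Y$ and $Jx=(jx,Tx)$. Renorm $Z$ by \eqref{eq:norm}, with $q=\frac12\Id_Z$. By Lemma~\ref{lem:pieces}, the new norm of $S\in\LL(Z,Y)$ is $|S|=\max\{\|SJ\|,\|S\|/2\}$.

Let $P:Z\longrightarrow Y$ be the coordinate projection. By property B, there is $S$ with $|S-P|<\eps/2$ which attains its new norm. Then $\|S-P\|<\eps$ and $\|S\|/2<3/4<\|SJ\|$. By Lemma~\ref{lem:pieces}, $SJ$ attains its norm. Finally, $SJ=UT+K$ with $U=S|_Y$ and $K=(S|_{\ell_\infty(I)})j$.
\end{proof}

\begin{cor}\label{cor:B}
Let $Y$ have property B and contain no copy of $\ell_\infty$ (for instance, let $Y$ be separable with property B), and let $X$ be a Banach space.
\begin{enumerate}
\item[(a)] Every weakly compact operator from $X$ into $Y$ is a limit of norm-attaining weakly compact operators. The same holds for completely continuous operators.
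\item[(b)] If $X$ contains no copy of $\ell_1$, then $\NA(X,Y)\cap\KK(X,Y)$ is dense in $\KK(X,Y)$.
\end{enumerate}
\end{cor}

\begin{proof}
By a theorem of Rosenthal \cite{R}, every operator from $\ell_\infty(I)$ into a space not containing $\ell_\infty$ is weakly compact. By the Dunford-Pettis property of $\ell_\infty(I)$, it is also completely continuous. So the operator $K$ of Theorem~\ref{thm:B} has both properties, which gives (a). If $X$ does not contain $\ell_1$, every bounded sequence in $X$ has a weakly Cauchy subsequence by Rosenthal's $\ell_1$-theorem. Then $K$ is compact, which gives (b).
\end{proof}

In particular, in any pair of separable spaces satisfying the conclusion of Theorem~\ref{thm:main}, the domain must fail property A and the range must fail property B.

\end{document}
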